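\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\calS{\mathcal{S}}
\def\calR{\mathcal{R}}
\def\calA{\mathcal{A}}
\def\ord{\operatorname{ord}}

\title[Quadrant walks with an infinite group]{An elementary proof that quadrant walks \\ with an infinite group are not $D$-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A model of small steps walks in the quadrant comes with a generating function $Q(x,y,t)$, an algebraic curve and a dihedral group. Dreyfus, Elvey Price and Raschel, and later Hardouin, proved that if the group is infinite, then $Q$ satisfies no linear differential equation with rational coefficients in $x$, in $y$ or in $t$. Both proofs uniformize the curve and continue the generating function meromorphically.

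We give a short proof that needs neither operation. It uses formal power series modulo the kernel, one minimal linear relation, and orders of poles at no more than three points of the curve. It allows arbitrary complex weights and treats curves of genus zero and one together.
\end{abstract}

\section{Introduction}

Fix a \emph{step set} $\calS\subset\{-1,0,1\}^2$ and a non-zero complex \emph{weight} $d_{i,j}$ for each $(i,j)\in\calS$. Put $d_{i,j}=0$ for the other pairs. The weight of a walk with steps in $\calS$ is the product of the weights of its steps. Let $q_{i,j}(n)$ be the total weight of the walks of length $n$ from $(0,0)$ to $(i,j)$ that never leave the first quadrant, and let
\[Q(x,y,t)=\sum_{i,j,n}q_{i,j}(n)x^iy^jt^n\in\C[x,y][[t]].\]
Given a derivation $\partial$, a series is \emph{$\partial$-finite} over a field if it solves a non-zero linear differential equation in $\partial$ with coefficients in that field. The series $Q$ is \emph{$D$-finite} if it is $\partial$-finite over $\C(x,y,t)$ for each of the partial derivatives $\partial_x,\partial_y,\partial_t$.

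Set $S=\sum d_{i,j}x^iy^j$ and let $K=xy(1-tS)$ be the \emph{kernel polynomial}. Removing the last step of a walk gives the functional equation of \cite{BMM}:
\begin{equation}\label{eq:func}
K(x,y,t)\,Q(x,y,t)=xy+F^1(x,t)+F^2(y,t),
\end{equation}
where $F^1=K(x,0,t)Q(x,0,t)+td_{-1,-1}Q(0,0,t)$ and $F^2=K(0,y,t)Q(0,y,t)$.

Bousquet-M\'elou and Mishna \cite{BMM} conjectured that $Q$ is not $D$-finite when a certain group of automorphisms of the curve $K=0$, the \emph{group of the walk}, is infinite. For unweighted models, this was settled in \cite{MR,MM} in genus zero and in \cite{KR} in genus one; see also \cite{BRS}. Elvey Price \cite{EP} treated the variables $x,y$ for weighted models. Dreyfus, Elvey Price and Raschel \cite[Theorem 3]{DEPR} then ruled out a linear equation in any one of the three variables, for positive weights, by means of elliptic functions and a study of their periods as functions of $t$. Hardouin \cite[Theorem 3.3]{Har} gave a more algebraic proof, for weights in $\overline{\Q}$. It rests on the Tate uniformization and the non-Archimedean continuation of \cite{DH}, and on the differential transcendence theorems of \cite{DHRS0,DH,HS}.

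Here we prove the same theorem directly from \eqref{eq:func} (Theorem~\ref{thm:main} below). Modulo $K$, the series $F^1$ and $F^2$ are opposite up to a rational function. We use this fact twice.
\begin{itemize}
\item On the surface $K=0$ one has $t=1/S(x,y)$. An equation in $t$ for $F^1(x,t)$ becomes an equation in $y$, and an equation in $t$ for $F^2(y,t)$ becomes an equation in $x$. So if $Q$ is $\partial_t$-finite, then $F^2$ satisfies an equation in every direction on the surface, in particular along the curves where $t$ is constant.
\item Along these curves, $F^1$ and $F^2$ have the same minimal operator $L$ modulo rational functions. Its coefficients depend only on $(x,t)$, and also only on $(y,t)$. If the group is infinite, they depend only on $t$. The poles of $L(xy)$ then give a contradiction.
\end{itemize}
Apart from \eqref{eq:func}, no result on walks enters the proof.

Several ingredients have precedents. Congruences of formal series modulo $K$ underlie the method of invariants \cite{BBMR,BM}, and the substitution $t=1/S$ is used in \cite{BH}. Minimal relations are a classical tool of differential algebra. They appear in \cite{Har}, which also reduces the variable $t$ to the variable $y$, by a different argument. Constant coefficient operators in the invariant derivation of the curve are central in \cite{DHRS}. Finally, our pole count is adapted from \cite[Lemma A.2]{Har}, which deals with $L=1$ in genus one.

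Section~\ref{sec:prelim} introduces the kernel curve and the ring in which we compute. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the pole count is done in Appendix~\ref{sec:poles}.

\section{Preliminaries on small steps walks}\label{sec:prelim}

\subsection{The kernel curve and its group}

As usual, we discard the models that are not quadrant problems.

\begin{defn}\label{def:nontrivial}
A model is \emph{non-trivial} if each of the linear forms $\pm i$, $\pm j$, $\pm(i-j)$ and $i+j$ is positive on at least one step $(i,j)\in\calS$.
\end{defn}

In any other model, the walks stay on an axis or one of the two constraints is redundant, and $Q$ is algebraic whatever the group (see \cite[\S 2]{BMM}). All models with a smooth kernel curve of genus one are non-trivial, and so are the five genus zero step sets of \cite{DHRS0}. Thus no case of the theorem in \cite{DEPR,Har} is lost. \emph{From now on, the model is non-trivial.} This assumption is symmetric in $x$ and $y$.

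Write $K=\alpha y^2+\beta y+\gamma$, where
\begin{align*}
\alpha&=-t(d_{-1,1}+d_{0,1}x+d_{1,1}x^2),\\
\beta&=x-t(d_{-1,0}+d_{0,0}x+d_{1,0}x^2),\\
\gamma&=-t(d_{-1,-1}+d_{0,-1}x+d_{1,-1}x^2).
\end{align*}
Both $\alpha$ and $\gamma$ are non-zero. The polynomial $K$ has degree two in $x$ and in $y$. It is irreducible, because it has degree one in $t$ and its coefficients $xy$ and $-xyS$ are coprime. The \emph{kernel curve} $E$ is the closure of $K=0$ in $\mathbb{P}^1\times\mathbb{P}^1$, over the field $\C(t)$. Its function field is
\[k=\operatorname{Frac}\big(\C[x,y,t]/(K)\big).\]
Since $t=1/S$ in $k$, we also have $k=\C(x,y)$.

The field $k$ has basis $1,y$ over $\C(x,t)$ and basis $1,x$ over $\C(y,t)$. Let $\iota_1$ and $\iota_2$ be the non-trivial automorphisms of these two quadratic extensions. They generate the \emph{group of the walk} $G$, whose order is unaffected by extending the field of constants. The group enters only through the next lemma, which is the easy half of \cite[Theorem 4.6]{BBMR}.

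\begin{lemma}\label{lem:inv}
If $G$ is infinite, then $\C(x,t)\cap\C(y,t)=\C(t)$ in $k$.
\end{lemma}
\begin{proof}
If $c$ lies in the intersection but not in $\C(t)$, then $k$ is a finite extension of $\C(c,t)$. As $G$ fixes $\C(c,t)$ pointwise, it is finite.
\end{proof}

\subsection{The functional equation modulo the kernel}

Let $\calR$ be the ring of quotients $H/p$, with $H\in\C[x,y][[t]]$ and $p\in\C[x,y,t]$ not divisible by $K$. The ring $\Omega=\calR/K\calR$ is a $k$-algebra, and \eqref{eq:func} gives
\begin{equation}\label{eq:mod}
xy+F^1+F^2=0\quad\text{in }\Omega.
\end{equation}
Let $M_x\subset\calR$ consist of the quotients $a/p$ with $a\in\C[x][[t]]$ and $0\neq p\in\C[x,t]$. Define $M_y$ symmetrically.

\begin{lemma}\label{lem:indep}
If $a,b\in M_x$ and $a+by=0$ in $\Omega$, then $a=b=0$. The same holds with $x$ and $y$ exchanged. In particular, $M_x$, $M_y$ and $k$ embed in $\Omega$.
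\end{lemma}
\begin{proof}
After clearing denominators, $a,b\in\C[x][[t]]$ and $p\,(a+by)\in K\,\C[x,y][[t]]$ for some polynomial $p$ not divisible by $K$. A B\'ezout relation between $p$ and $K$ in $\C(x,t)[y]$ lets us replace $p$ by a non-zero element of $\C[x,t]$, which we absorb into $a$ and $b$. Thus $a+by=KH$ with $H\in\C[x,y][[t]]$. Suppose that $H\neq0$.

Write $H=\sum_{j\geq0}h_jy^j$, with $h_j\in\C[x][[t]]$ and $\ord_t h_j\to\infty$. Then
\begin{equation}\label{eq:rec}
\alpha h_j+\beta h_{j+1}+\gamma h_{j+2}=0\qquad(j\geq0).
\end{equation}
It follows that $w_j=h_{j+1}^2-h_jh_{j+2}$ satisfies $\gamma w_{j+1}=\alpha w_j$. Since $\ord_t\alpha=\ord_t\gamma$, the order of $w_j$ is independent of $j$. It also tends to infinity, so $w_j=0$ for all $j$. No $h_j$ is zero, for otherwise $h_{j+1}=0$ too, and \eqref{eq:rec} would give $H=0$. Hence $h_j=h_0W^j$ with $W=h_1/h_0$. All the $h_0W^j$ lie in the unique factorization domain $\C[[x,t]]$, so $W$ does too. Moreover $t$ divides $W$, and
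\[\alpha=-W(\beta+\gamma W).\]

Up to a unit of $\C[[x,t]]$, we have $\alpha=tx^m$, where $m\in\{0,1,2\}$ is the least integer with $d_{m-1,1}\neq0$. The factor $\beta+\gamma W$ is congruent to $x$ modulo $t$. Therefore, up to units,
\[\beta+\gamma W=x\qquad\text{and}\qquad W=tx^{m-1}.\]
In particular $m\geq1$, that is, $d_{-1,1}=0$. Setting $x=0$ in the first equality gives $d_{-1,0}+d_{-1,-1}W(0,t)=0$, whence $d_{-1,0}=0$. Some step has $i<0$, so $d_{-1,-1}\neq0$ and $W(0,t)=0$. Thus $m=2$, that is, $d_{0,1}=0$. We have shown that no step has $j>i$, contrary to Definition~\ref{def:nontrivial}.
\end{proof}

\subsection{Three derivations}

Write $K_x,K_y,K_t$ for the partial derivatives of $K$. The derivations
\[\theta_x=\partial_x-\frac{K_x}{K_t}\partial_t,\qquad
\theta_y=\partial_y-\frac{K_y}{K_t}\partial_t,\qquad
\delta=K_y\partial_x-K_x\partial_y=K_y\theta_x-K_x\theta_y\]
of $\calR$ annihilate $K$. Hence they act on $\Omega$, and they preserve $k$. On $k=\C(x,y)$, the first two are the usual partial derivatives. They commute on $\Omega$, because their bracket is a multiple of $\partial_t$ that annihilates $K$. The third one satisfies $\delta t=0$.

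In $k$ we have $(\delta x)^2=(2\alpha y+\beta)^2=\Delta$, where $\Delta=\beta^2-4\alpha\gamma\in\C[x,t]$. Applying $\delta$ and dividing by $2\delta x\neq0$ gives $\delta^2x=\frac12\partial_x\Delta$. Therefore
\begin{equation}\label{eq:delta2}
\delta^2u=\Delta\,\partial_x^2u+\tfrac12(\partial_x\Delta)\,\partial_xu\qquad(u\in M_x).
\end{equation}
So $\delta^2$ preserves $M_x$, $\C[x][[t]]$ and $\C[x,t]$. Exchanging $x$ and $y$ turns $\delta$ into $-\delta$, so $\delta^2$ also preserves $M_y$, $\C[y][[t]]$ and $\C[y,t]$.

Let $\theta$ be a derivation of $\Omega$ that preserves $k$. An element of $\Omega$ is $\theta$-finite over $k$ exactly when it lies in a finite-dimensional $k$-subspace stable under $\theta$. We then simply call it \emph{$\theta$-finite}. These elements form a $k$-vector space containing $k$. By \eqref{eq:mod}, \emph{$F^1$ is $\theta$-finite if and only if $F^2$ is}. The following observation is standard (compare \cite{Lip}).

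\begin{lemma}\label{lem:two}
Let $\theta,\theta'$ be commuting derivations of $\Omega$ that preserve $k$. If $u\in\Omega$ is $\theta$-finite and $\theta'$-finite, then it is $(c\theta+c'\theta')$-finite for all $c,c'\in k$.
\end{lemma}
\begin{proof}
Let $r$ and $s$ be the orders of equations for $u$ in $\theta$ and $\theta'$. By the Leibniz rule, the $k$-span of the $\theta^i\theta'^{\,j}u$ with $i<r$ and $j<s$ is stable under $\theta$ and $\theta'$.
\end{proof}

\section{$D$-finiteness and the order of the group}\label{sec:main}

We begin with equations along the kernel curve.

\begin{lemma}\label{lem:delta}
If $G$ is infinite, then $F^2$ is not $\delta$-finite.
\end{lemma}
\begin{proof}
Suppose that it is. Let $n\geq0$ be the least integer such that $F^2,\delta^2F^2,\dots,\delta^{2n}F^2$ are linearly dependent in the $k$-vector space $\Omega/k$. There is then a unique operator
\[L=\delta^{2n}+c_{n-1}\delta^{2n-2}+\dots+c_0,\qquad c_i\in k,\]
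such that $LF^2\in k$. By \eqref{eq:mod}, it is also the unique operator of this form with $LF^1\in k$.

Decompose $L=L'+yL''$ and $LF^1=r'+yr''$, where $r',r''$ and the coefficients of $L',L''$ lie in $\C(x,t)$. Then
\[(L'F^1-r')+y\,(L''F^1-r'')=0,\]
and both brackets belong to $M_x$ by \eqref{eq:delta2}. Lemma~\ref{lem:indep} gives $L'F^1=r'$. As $L'$ is monic of order $2n$, uniqueness yields $L=L'$. So $LF^1$ and all the $c_i$ lie in $\C(x,t)$. Symmetrically, $LF^2$ and all the $c_i$ lie in $\C(y,t)$.

By Lemma~\ref{lem:inv}, the $c_i$ belong to $\C(t)$. Multiply $L$ by their common denominator, so that $L\in\C[t][\delta^2]$. Now $L$ preserves $\C[x][[t]]$ and $\C[y][[t]]$, and \eqref{eq:mod} gives
\[L(xy)=-LF^1-LF^2,\qquad LF^1\in\C(x,t)\cap\C[x][[t]],\quad LF^2\in\C(y,t)\cap\C[y][[t]].\]
This is impossible by Lemma~\ref{lem:poles}.
\end{proof}

The next lemma does not involve the group.

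\begin{lemma}\label{lem:transfer}
If $Q$ is $\partial_y$-finite or $\partial_t$-finite over $\C(x,y,t)$, then $F^2$ is $\delta$-finite.
\end{lemma}
\begin{proof}
Take an equation for $Q$ with coprime polynomial coefficients. Setting $x=0$ gives a non-zero equation for $Q(0,y,t)$. So $F^2$ is $\partial_y$-finite, respectively $\partial_t$-finite, over $\C(y,t)$.

In the first case, the $k$-span of the $\partial_y^iF^2$ has finite dimension. It is stable under $\delta$, which acts on $M_y$ as $-K_x\partial_y$.

In the second case, the $k$-span of the $\partial_t^iF^2$ has finite dimension. It is stable under $\theta_x$, which acts on $M_y$ as $-(K_x/K_t)\partial_t$. Hence $F^2$ is $\theta_x$-finite. The same specialization argument shows that $Q(x,0,t)$ and $Q(0,0,t)$, and therefore $F^1$, are $\partial_t$-finite over $\C(x,t)$. By symmetry, $F^1$ is $\theta_y$-finite. Then $F^2$ is $\theta_y$-finite as well, by \eqref{eq:mod}. Since $\delta=K_y\theta_x-K_x\theta_y$, Lemma~\ref{lem:two} concludes the proof.
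\end{proof}

\begin{thm}\label{thm:main}
For a non-trivial weighted model with an infinite group, the series $Q(x,y,t)$ is not $\partial_x$-finite, not $\partial_y$-finite and not $\partial_t$-finite over $\C(x,y,t)$, nor a fortiori over $\Q(x,y,t)$.
\end{thm}
\begin{proof}
Lemmas~\ref{lem:delta} and~\ref{lem:transfer} exclude $\partial_y$ and $\partial_t$. Exchanging $x$ and $y$ excludes $\partial_x$.
\end{proof}

Hardouin also proves the corresponding statement for $F^2$ alone \cite[Lemma 3.1 and Theorem 3.2]{Har}. It is not needed above, but the same method gives it.

\begin{prop}
If $G$ is infinite, then $F^2$ is neither $\partial_y$-finite nor $\partial_t$-finite over $\C(y,t)$.
\end{prop}
\begin{proof}
The case of $\partial_y$ has been treated. If $F^2$ is $\partial_t$-finite, then $F^2$ and $F^1$ are $\theta_x$-finite, as above. By Lemma~\ref{lem:indep}, $\iota_1$ extends to an automorphism of the ring $N=M_x\oplus M_xy$ that fixes $M_x$. Each $\theta$ in $\mathfrak{D}=k\theta_x+k\theta_y$ preserves $N$ and acts on $M_x$ as $\theta(x)\partial_x+\theta(t)\partial_t$. Hence the element $\theta'\in\mathfrak{D}$ that agrees with $\iota_1\theta_x\iota_1$ on $k$ agrees with it on $N$. Applying $\iota_1$ to an equation for $F^1$ shows that $F^1$ is $\theta'$-finite.

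Let $z=\iota_1(y)$. If $z$ were in $\C(y)$, then $\iota_1$ would preserve $\C(y,t)$ and commute with $\iota_2$, and $G$ would be finite. So $\theta_x(z)\neq0$. The derivations $\theta_x/\theta_x(z)$ and $\theta'/\theta'(y)$ send $(y,z)$ to $(0,1)$ and $(1,0)$, so they form a basis of $\mathfrak{D}$. Their bracket lies in $\mathfrak{D}$ and annihilates $y$ and $z$, so it is zero. By Lemma~\ref{lem:two}, $F^1$ is $\delta$-finite. So is $F^2$, contradicting Lemma~\ref{lem:delta}.
\end{proof}

\appendix

\section{Poles of $L(xy)$}\label{sec:poles}

We first describe the poles of $y$ on $E$; those of $x$ are symmetric. Regard $\alpha,\beta,\gamma$ as binary quadratic forms, so that $\infty$ is a root when the coefficient of $x^2$ vanishes. In the coordinate $\bar y=1/y$, the curve is $\alpha+\beta\bar y+\gamma\bar y^2=0$. The poles of $y$ are thus the points $(\xi,\infty)$, where $\xi\in\C\cup\{\infty\}$ is a root of $\alpha$. There are two possibilities.
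\begin{enumerate}
\item[(a)] The roots of $\alpha$ are distinct. Then $y$ has two simple poles, at smooth points of $E$.
\item[(b)] The form $\alpha$ has a double root $\xi$. Then $\beta$ does not vanish at $\xi$. This is clear if $\xi\in\C^*$. If $\xi=0$, then $d_{-1,1}=d_{0,1}=0$, and $d_{-1,0}\neq0$ because some step has $j>i$. If $\xi=\infty$, then $d_{1,1}=d_{0,1}=0$, and $d_{1,0}\neq0$ because some step has $i+j>0$. So $(\xi,\infty)$ is a smooth point and a double pole of $y$. A local parameter there is $x-\xi$, or $1/x$ if $\xi=\infty$.
\end{enumerate}

\begin{lemma}\label{lem:order}
Let $L\in\C[t][\delta^2]$ be non-zero of order $2n$, let $P$ be a pole of $x$ or of $y$, and let $h\in k$. If $h$ is regular at $P$, so is $Lh$. If $h$ has a pole of order $m\geq1$ at $P$, then $Lh$ has a pole of order $m+2n$ at $P$.
\end{lemma}
\begin{proof}
Choose coordinates $X\in\{x,1/x\}$ and $Y\in\{y,1/y\}$ that are finite at $P$, and let $\widehat K(X,Y)$ be the equation of $E$ in this chart. The chain rule gives $\delta X=\pm\widehat K_Y$ and $\delta Y=\mp\widehat K_X$ in $k$. Hence $\delta$ preserves the local ring of $P$. As $P$ is smooth, $\delta X$ or $\delta Y$ is a unit at $P$, so $\delta$ maps any local parameter to a unit. Thus $\delta$ raises the order of a pole at $P$ by exactly one.
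\end{proof}

Put $\calA_x=\C(x,t)\cap\C[x][[t]]$ and $\calA_y=\C(y,t)\cap\C[y][[t]]$. An element of $\calA_x$ is regular at every point of $E$ whose first coordinate is a complex number $\xi$. Indeed, write it as $p/q$ with $p,q$ coprime in $\C[x,t]$. If $q(\xi,t)=0$, then $p(\xi,t)=0$, and $x-\xi$ divides both $p$ and $q$. The symmetric statement holds for $\calA_y$.

\begin{lemma}\label{lem:poles}
If $L\in\C[t][\delta^2]$ is non-zero, then $L(xy)\notin\calA_x+\calA_y$ in $k$.
\end{lemma}
\begin{proof}
Suppose otherwise. Since $L$ preserves $\C[x,t]$ and $\C[y,t]$, for any $\xi,\eta\in\C$ the function $h=(x-\xi)(y-\eta)$ satisfies
\[Lh=f+g\qquad\text{for some }f\in\calA_x,\ g\in\calA_y.\]
Some step has $i+j>0$. Exchanging $x$ and $y$ if necessary, we may assume that $d_{1,1}\neq0$ or $d_{1,0}\neq0$. We use Lemma~\ref{lem:order} throughout.

\smallskip
\textbf{Step 1: for a suitable $\eta$ and every $\xi$, the function $f$ is regular at the poles of $y$.}
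If $d_{1,1}\neq0$, these poles have their first coordinate in $\C$, and any $\eta$ will do. If $d_{1,1}=0$, take $\eta=-d_{1,-1}/d_{1,0}$. Then $x$ has a simple pole at the point $R=(\infty,\eta)$, where $y-\eta$ vanishes. So $h$ and $Lh$ are regular at $R$. As $g$ is regular at $R$, so is $f$. Thus the fraction $f$ has no pole at $x=\infty$, and it is regular at every point with first coordinate in $\C\cup\{\infty\}$.

\smallskip
\textbf{Step 2: for a suitable $\xi$, the function $g=Lh-f$ is not in $\C(y,t)$.}
In case (a), let $P_0,P_1$ be the poles of $y$, numbered so that $x(P_0)$ is finite, and take $\xi=x(P_0)$. Then $h$ is regular at $P_0$ and has a pole at $P_1$. By Step 1, the same is true of $g$. But an element of $\C(y,t)$ has the same order at $P_0$ and at $P_1$.

In case (b), let $P_0$ be the double pole of $y$. Take $\xi=x(P_0)$ if this value is finite, and $\xi=0$ otherwise. Then $h$ has a pole at $P_0$, of order $1$ or $3$ respectively. By Step 1, $g$ has a pole of odd order at $P_0$. But a non-zero element of $\C(y,t)$ has even order at $P_0$.

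Both cases contradict $g\in\calA_y$.
\end{proof}

\end{document}
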